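\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}

\title[A Riemann--Roch proof of the gap theorem]{A Riemann--Roch proof of the gap theorem for minimal log discrepancies in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang's theorem that the minimal log discrepancies of non-canonical $\bQ$-Gorenstein $3$-folds are bounded away from $1$. In place of a classification of hyperquotient singularities, we apply Reid's Riemann--Roch formula to one divisorial contraction. The same argument yields the optimal bound $\frac{12}{13}$, which Liu and Xiao obtained with a computer.
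\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$.

The minimal log discrepancy $\mld(X)$ of a normal $\bQ$-Gorenstein variety $X$ is the infimum of the log discrepancies of the exceptional divisors over $X$. Thus $X$ is canonical exactly when $\mld(X)\geq 1$. Shokurov \cite{Sho88} conjectured that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition, and related this to the termination of flips \cite{Sho04}. The conjecture is known, for instance, for surfaces \cite{Ale93} and for toric varieties \cite{Bor97, Amb06}. At the border between canonical and non-canonical singularities it predicts the following.

\begin{conj}[$1$-gap conjecture, {\cite[Conjecture 1.2]{Jia21}}]\label{conj gap}
For each $n$ there is a number $\delta>0$ such that no normal quasi-projective $\bQ$-Gorenstein variety $X$ of dimension $n$ has $1-\delta<\mld(X)<1$.
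\end{conj}

Jiang \cite[Theorem 1.3]{Jia21} proved this for $n=3$, and deduced that non-canonical klt Calabi--Yau $3$-folds are bounded modulo flops and that klt Calabi--Yau $3$-folds have bounded index. His proof reduces to cyclic quotients of isolated cDV points. It excludes these by reworking, case by case, the classification of terminal singularities \cite{Mor85, YPG} under a weaker hypothesis. It also needs the terminal lemma, and the ascending chain condition for cyclic quotient singularities of dimensions $3$ and $5$. Liu and Xiao \cite{LX21} found the best constant $\delta=\frac1{13}$ by adding to Jiang's proof a computer-assisted study of $5$-dimensional cyclic quotients. Han and Liu \cite{HL22} later extended the hyperquotient analysis to prove the ascending chain condition for exceptionally non-canonical $3$-fold pairs.

The purpose of this paper is to prove the theorem directly, with the best constant.

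\begin{thm}\label{main}
Let $X$ be a normal quasi-projective $\bQ$-Gorenstein $3$-fold with $\mld(X)<1$. Then $\mld(X)\leq \frac{12}{13}$. In other words, Conjecture \ref{conj gap} holds for $n=3$ with $\delta=\frac1{13}$.
\end{thm}

Equality holds for the quotient singularity $\frac1{13}(3,4,5)$, an example due to Alexeev (see \cite[Example 2.8]{Jia21}).

\begin{remark}
The proof has three steps. First, a minimal model program over $X$ produces a divisorial contraction $f\colon Y\to Z$ with $Y$ terminal, $K_Y+\epsilon E=f^*K_Z$, and $0<\epsilon\leq 1-\mld(X)$. The main case is that $f(E)$ is a point. Second, if $\epsilon<\frac1{13}$, then vanishing and Serre duality show that $-jK_Y$ and $-jK_Y-E$ have the same Euler characteristic for $1\leq j\leq 12$, while for $j=0$ the two differ by $1$. By Riemann--Roch, a certain sum $G(m)$ of periodic subadditive functions then agrees with an affine function for $2\leq m\leq 12$ and exceeds it by $1$ at $m=1$. Third, an elementary lemma shows that this is impossible.
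\end{remark}

\begin{remark}
The first step is Jiang's argument for \cite[Theorem 3.1]{Jia21}, which we prove again below; he goes on to study $Z$, whereas we work on $Y$. Combining Reid's formula with relative vanishing on an extraction is Kawakita's method, and the invariants $v_Q$ below are his. He used it when $-K_Y$ is $f$-ample \cite{Kwk01, Kwk05} and when $f$ is crepant \cite{Kwk15}. The last part of our arithmetic argument resembles the conditions on sums $\sum\rounddown{nx_i}$ that are enumerated by computer in \cite{LX21}. To our knowledge, the new points are the use of Kawakita's method for this problem, where $K_Y$ is $f$-ample (Lemma \ref{lem h}), and Lemmas \ref{recurrence} and \ref{basket lemma}.

Apart from general theorems of the minimal model program, we quote three classical facts about terminal $3$-folds: their singularities are isolated, their $\bQ$-Cartier Weil divisors are locally multiples of the canonical divisor, and they satisfy Reid's formula. The last rests on Mori's classification of terminal singularities. We use no result of \cite{Jia21, LX21, HL22} and no case of the ascending chain condition.
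\end{remark}

Section \ref{sec prelim} states the quoted results and proves the arithmetic lemmas. Section \ref{sec reduction} constructs the contraction $f$. Section \ref{sec point} treats the case in which $f(E)$ is a point, and Section \ref{sec general} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec prelim}

Our terminology follows \cite{KMM, KM}.

\subsection{Residues}
For a real number $x$, write $\{x\}=x-\rounddown{x}$. When a positive integer $r$ is given, $\overline n\in\{0,\dots,r-1\}$ is the residue of $n\in\ZZ$ modulo $r$, and
\[
B_r(n)=\frac{\overline n\,(r-\overline n)}{2r}.
\]
The function $B_r$ is even and $r$-periodic.

\subsection{Singularities and minimal log discrepancies}
We write $a(F;X,\Delta)$ for the log discrepancy of a prime divisor $F$ over $X$ with respect to a pair $(X,\Delta)$, and omit $\Delta$ if it is zero. For a normal $\bQ$-Gorenstein variety $X$,
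\[
\mld(X)=\inf\{a(F;X)\mid F\text{ is exceptional over }X\}.
\]
The variety $X$ is \emph{klt}, \emph{canonical}, or \emph{terminal} if all these log discrepancies are $>0$, $\geq 1$, or $>1$, respectively. A terminal $3$-fold has finitely many singular points \cite[Corollary 5.18]{KM}.

\begin{definition}\label{def contraction}
A \emph{$K$-positive contraction with coefficient $\epsilon$} is a projective birational morphism $f\colon Y\to Z$ of normal quasi-projective $3$-folds such that
\begin{enumerate}
\item $Y$ is terminal and $Z$ is klt;
\item the exceptional locus of $f$ is a $\bQ$-Cartier prime divisor $E$, and $-E$ is $f$-ample;
\item $K_Y+\epsilon E=f^*K_Z$ with $\epsilon>0$.
\end{enumerate}
In particular, $K_Y\equiv_Z-\epsilon E$ is $f$-ample.
\end{definition}

\subsection{Vanishing and duality}
For a Weil divisor $D$ on a normal projective variety $V$, put $\chi(V,D)=\chi(V,\OO_V(D))$. Let $f\colon Y\to Z$ be a birational morphism of projective klt $3$-folds. Let $D$ and $A$ be $\bQ$-Cartier Weil divisors on $Y$ and $Z$, respectively. We need three standard facts.

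\begin{enumerate}
\item[(V)] If $D-K_Y$ is $f$-nef, then $R^if_*\OO_Y(D)=0$ for $i>0$, and hence $\chi(Y,D)=\chi(Z,f_*\OO_Y(D))$. This is Kawamata--Viehweg vanishing \cite[Theorem 1-2-5, Remark 1-2-6]{KMM}.
\item[(S)] $\chi(Y,D)=-\chi(Y,K_Y-D)$, and likewise for $A$ on $Z$. This is Serre duality, which applies because $\OO_Y(D)$ and $\OO_Z(A)$ are Cohen--Macaulay \cite[Corollary 5.25, Theorem 5.71]{KM}.
\item[(P)] $f_*\OO_Y(\rounddown{f^*A})=\OO_Z(A)$. Indeed, for a rational function $\varphi$, the divisor $\operatorname{div}(\varphi)+A$ is effective on an open set if and only if the round-down of its pullback is effective over that set.
\end{enumerate}

\subsection{Reid's Riemann--Roch formula}
Let $Y$ be a projective terminal $3$-fold. Each singular point of $Y$ determines finitely many quotient singularities $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$, where $0<b_Q<r_Q$ and $\gcd(b_Q,r_Q)=1$. Together they form the \emph{basket} of $Y$. If $D$ is a $\bQ$-Cartier Weil divisor, then $D\sim i_QK_Y$ near the point from which $Q$ arises, for some integer $i_Q$ \cite[Corollary 5.2]{Kaw88}.

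\begin{thm}[{\cite[Theorem 10.2]{YPG}}]\label{RR}
In this notation,
\[
\chi(Y,D)=\chi(\OO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_QC_Q(i_Q),
\]
where, with residues taken modulo $r_Q$,
\[
C_Q(i)=-\overline{i}\cdot\frac{r_Q^2-1}{12r_Q}+\sum_{j=0}^{\overline i-1}B_{r_Q}(jb_Q).
\]
\end{thm}

Since $\sum_{j=0}^{r_Q-1}B_{r_Q}(jb_Q)=\frac{r_Q^2-1}{12}$, we have $C_Q(i+1)-C_Q(i)=B_{r_Q}(ib_Q)-\frac{r_Q^2-1}{12r_Q}$ for every $i\in\ZZ$. Therefore
\begin{equation}\label{RR diff}
\chi(Y,D+K_Y)-\chi(Y,D)=\frac12K_Y\cdot D^2+\sum_QB_{r_Q}(i_Qb_Q)+\kappa,
\end{equation}
where $\kappa$ does not depend on $D$. We use Theorem \ref{RR} only through \eqref{RR diff}.

\subsection{The recurrence lemma and the basket lemma}
Let $0<v<r$ be integers, and put $w=r-v$. Define $r$-periodic functions on $\ZZ$ by
\[
T(n)=T_{r,v}(n)=B_r(n)+B_r(v)-B_r(n+v),\qquad d(n)=2T(n)-T(2n).
\]
As $B_r$ is even, the values of $T$ and $d$ are unchanged by the symmetry
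\begin{equation}\label{symmetry}
(n,v,w)\longmapsto(r-n,w,v).
\end{equation}
Expanding the definition for $0\leq n\leq w$, and then using \eqref{symmetry}, we find
\begin{equation}\label{tent}
T(n)=\begin{cases}vn/r&\text{if }0\leq n\leq w,\\ w(r-n)/r&\text{if }w\leq n\leq r.\end{cases}
\end{equation}

\begin{lem}\label{lem T}
\begin{enumerate}
\item $T(n+n')\leq T(n)+T(n')$ for all $n,n'\in\ZZ$.
\item For $0\leq n\leq r$,
\[
d(n)=\max\bigl\{0,\ \min\{2n-w,\ r+w-2n,\ v,\ w\}\bigr\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{tent}, $rT(n)$ is the minimum of $\max\{vt,-wt\}$ over all integers $t\equiv n \bmod r$. The function $t\mapsto\max\{vt,-wt\}$ is subadditive, hence so is $T$.

(2) Both sides are invariant under \eqref{symmetry}, so we may assume $n\leq w$. The right side is then $\max\{0,\min\{2n-w,v\}\}$. By \eqref{tent}, $d(n)$ equals $0$ if $2n\leq w$, equals $2n-w$ if $w\leq 2n\leq r$, and equals $v$ if $r\leq 2n\leq 2w$.
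\end{proof}

\begin{lem}[Recurrence lemma]\label{recurrence}
Assume that $v,w\geq2$. Let $0<b<r$ be coprime to $r$, with $d(b)>0$. Then $d(mb)\geq 2$ for some $m\in\{2,\dots,6\}$.
\end{lem}

\begin{proof}
As $r\geq4$ and $\gcd(b,r)=1$, we have $2b\neq r$. By \eqref{symmetry} we may assume $2b<r$. Call an integer $n$ \emph{good} if
\[
w+2\leq 2n\leq r+w-2.
\]
A good $n$ has $d(n)\geq2$ by Lemma \ref{lem T}(2). So it suffices to find a good integer congruent modulo $r$ to one of $2b,\dots,6b$.

From $d(b)>0$ we get $2b>w$. Hence $2b$ is good if $4b\leq r$, and we may assume $4b>r$. Now it is enough to find integers $n,n'$, each congruent to one of $2b,\dots,6b$, such that
\begin{equation}\label{straddle}
n\leq r/2\leq n'\quad\text{and}\quad 2(n'-n)\leq r-3.
\end{equation}
Indeed, $w+2\leq r\leq r+w-2$. So if neither were good, we would have $2n\leq w+1$ and $2n'\geq r+w-1$, contrary to \eqref{straddle}.

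If $r-2b\geq3$, take two suitable consecutive terms of the progression $3b-r$, $4b-r$, $5b-r$, $6b-r$, which starts below $r/2$ and ends above it.

If $12b\geq5r$, take $n=3b-r$ and $n'=6b-2r$. Here $2(n'-n)=r-3(r-2b)\leq r-3$.

Otherwise $r-2b\in\{1,2\}$ and $\frac14<\frac br<\frac5{12}$, so $(r,b)$ is $(5,2)$ or $(8,3)$. In the first case take $n=2\equiv 6b$ and $n'=3\equiv4b$. In the second take $n=n'=4\equiv4b$.
\end{proof}

\begin{lem}[Basket lemma]\label{basket lemma}
Let $(r_Q,b_Q,v_Q)$ be a finite family of triples of integers with $0<b_Q,v_Q<r_Q$ and $\gcd(b_Q,r_Q)=1$. Put
\[
G_Q(m)=T_{r_Q,v_Q}(mb_Q),\qquad G(m)=\sum_QG_Q(m).
\]
Then there do not exist a real number $\mu$ and an integer $c\leq1$ such that
\begin{equation}\label{affine}
G(1)=\mu+c+1\quad\text{and}\quad G(m)=m\mu+c\quad\text{for }2\leq m\leq12.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{affine} holds. Put $s_Q(i,j)=G_Q(i)+G_Q(j)-G_Q(i+j)$. These numbers are non-negative by Lemma \ref{lem T}(1), and \eqref{affine} gives
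\begin{align}
\sum_Qs_Q(1,1)&=c+2,\label{sum 1}\\
\sum_Qs_Q(i,j)&=c\qquad\text{for } i,j\geq2,\ i+j\leq12.\label{sum 2}
\end{align}
In particular $c\in\{0,1\}$, and $s_Q(m,m)\leq1$ for all $Q$ and $2\leq m\leq6$.

Consider an index $Q$ with $s_Q(1,1)>0$. Since $s_Q(m,m)=d(mb_Q)$, Lemma \ref{recurrence} forces $v_Q=1$ or $v_Q=r_Q-1$. By \eqref{tent}, $G_Q(m)=\{mx_Q\}$, where $x_Q=b_Q/r_Q$ or $x_Q=1-b_Q/r_Q$, respectively. Thus
\[
s_Q(i,j)=\rounddown{(i+j)x_Q}-\rounddown{ix_Q}-\rounddown{jx_Q}\in\{0,1\},
\]
and $s_Q(m,m)=1$ if and only if $\{mx_Q\}\geq\frac12$. By \eqref{sum 1} there are exactly $c+2$ such indices, and each has $x_Q\in[\frac12,1)$. By \eqref{sum 2}, for $2\leq m\leq 6$ the set $I_m=\{x\in[\frac12,1)\mid\{mx\}\geq\frac12\}$ contains $x_Q$ for at most $c$ of them. Explicitly,
\begin{gather*}
I_2=[\tfrac34,1),\qquad I_3=[\tfrac12,\tfrac23)\cup[\tfrac56,1),\qquad I_4=[\tfrac58,\tfrac34)\cup[\tfrac78,1),\\
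I_5=[\tfrac12,\tfrac35)\cup[\tfrac7{10},\tfrac45)\cup[\tfrac9{10},1),\qquad
I_6=[\tfrac7{12},\tfrac23)\cup[\tfrac34,\tfrac56)\cup[\tfrac{11}{12},1).
\end{gather*}

The intervals $[\frac12,\frac23)$, $[\frac23,\frac34)$, $[\frac34,1)$ lie in $I_3$, $I_4$, $I_2$, respectively. Hence $c+2\leq3c$, so $c=1$, and we can number the three indices so that
\[
x_1\in[\tfrac12,\tfrac23),\qquad x_2\in[\tfrac23,\tfrac34),\qquad x_3\in[\tfrac34,1).
\]
Since $x_1\in I_3$, we have $x_3<\frac56$. Then $x_3\in I_6$, so $x_1<\frac7{12}$. Then $x_1\in I_5$, so
\[
x_2\in[\tfrac23,\tfrac7{10}),\qquad x_3\in[\tfrac45,\tfrac56).
\]
The triple $(\rounddown{2x},\rounddown{7x},\rounddown{9x})$ is therefore $(1,4,6)$ for $x=x_2$ and $(1,5,7)$ for $x=x_3$. So $s_2(2,7)=s_3(2,7)=1$, which contradicts \eqref{sum 2}.
\end{proof}

\begin{remark}
The triples $(3,2,1)$, $(4,3,1)$, $(5,3,1)$ satisfy \eqref{affine} for $m\leq11$, with $\mu=\frac1{60}$ and $c=1$. They are the triples that the construction of Section \ref{sec point} attaches to the weighted blow-up of $\frac1{13}(3,4,5)$ with weights $\frac1{13}(3,4,5)$.
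\end{remark}

\section{Reduction to $K$-positive contractions}\label{sec reduction}

The following is a variant of \cite[Theorem 3.1]{Jia21}, proved by the same minimal model program. As recorded there, Han and Liu found a similar reduction independently.

\begin{thm}\label{reduction}
Let $X$ be a quasi-projective klt $3$-fold with $\mld(X)<1$. Then there is a $K$-positive contraction with coefficient $\epsilon\leq1-\mld(X)$.
\end{thm}

\begin{proof}
Only finitely many exceptional divisors $F$ over $X$ have $a(F;X)\leq1$ \cite[Proposition 2.36]{KM}. By \cite[Corollary 1.4.3]{BCHM}, they are exactly the exceptional divisors of some projective birational morphism $\pi\colon W\to X$ with $W$ $\bQ$-factorial. Write $K_W+\Delta=\pi^*K_X$. The divisor $\Delta$ is effective, exceptional and non-zero.

Choose a rational $\eta>0$ such that $(W,(1+\eta)\Delta)$ is klt, and run a $(K_W+(1+\eta)\Delta)$-MMP over $X$ with scaling. It ends with a minimal model \cite[Corollary 1.4.2]{BCHM}. Every model $V$ in this MMP is $\bQ$-factorial. If $\Delta_V$ is the transform of $\Delta$, then $K_V+\Delta_V$ is the pullback of $K_X$. Consequently
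\begin{gather}
K_V+(1+\eta)\Delta_V\equiv_X\eta\Delta_V\equiv_X-\eta K_V,\label{numerical}\\
a(F;V)\geq a(F;V,\Delta_V)=a(F;X)\quad\text{for every }F.\label{compare}
\end{gather}
On the minimal model, $\Delta_V$ is effective, exceptional and nef over $X$, hence zero by the negativity lemma \cite[Lemma 3.39]{KM}. So some step is a divisorial contraction. Let $f\colon Y\to Z$ be the first one. Its exceptional locus is a prime divisor $E$, and $-E$ is $f$-ample.

The models $W$ and $Y$ are isomorphic in codimension one, so every divisor $F$ exceptional over $Y$ has $a(F;X)>1$. By \eqref{compare}, $Y$ is terminal and $Z$ is klt. By \eqref{numerical}, $K_Y$ is $f$-ample, so $K_Y+\epsilon E=f^*K_Z$ with $\epsilon>0$. Finally, \eqref{compare} gives $1-\epsilon=a(E;Z)\geq a(E;X)\geq\mld(X)$.
\end{proof}

\section{The $1$-gap theorem for $K$-positive contractions: the case of a point}\label{sec point}

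This section contains the geometric core of the argument.

\begin{thm}\label{point}
Let $f\colon Y\to Z$ be a $K$-positive contraction with coefficient $\epsilon$ which maps $E$ to a point $P$. Then $\epsilon\geq\frac1{13}$.
\end{thm}

We assume throughout the section that $\epsilon<\frac1{13}$, and show that the basket of $Y$ violates Lemma \ref{basket lemma}.

\subsection{Settings}
We may assume that $Y$ and $Z$ are projective. Indeed, $Z\setminus\{P\}\simeq Y\setminus E$ has finitely many singular points, so after shrinking $Z$ it is smooth. Take a projective closure of $Z$ and resolve its singularities other than $P$. For $k$ sufficiently divisible, $f$ is the blow-up of the ideal $f_*\OO_Y(-kE)$, which is cosupported at $P$. Blowing up the same ideal on the compactification extends $f$, and the conditions of Definition \ref{def contraction} still hold.

Write $K=K_Y$, and for $j\in\ZZ$ define the integer
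\[
h_j=\chi(Y,jK)-\chi(Y,jK-E).
\]

\subsection{Euler characteristics}

\begin{lem}\label{lem h}
We have $h_1\geq0$, $h_0=1$, and $h_{-j}=0$ for $1\leq j\leq12$.
\end{lem}

\begin{proof}
Statement (V) applies to both $K$ and $K-E$. So $h_1$ is the length of the sheaf $f_*\OO_Y(K)/f_*\OO_Y(K-E)$, which is supported at $P$. Hence $h_1\geq0$.

Let $0\leq j\leq12$, so that $0<(j+1)\epsilon<1$. Then $\rounddown{(j+1)f^*K_Z}=(j+1)K$, and $jK$ is $f$-nef. By (V) and (P),
\[
\chi(Y,(j+1)K)=\chi(Z,(j+1)K_Z).
\]
Applying (S) on $Y$ and on $Z$, we obtain
\begin{equation}\label{chi 1}
\chi(Y,-jK)=\chi(Z,-jK_Z).
\end{equation}
Next, $(-jK-E)-K\equiv_Z-(1-(j+1)\epsilon)E$ is $f$-nef, so (V) gives
\begin{equation}\label{chi 2}
\chi(Y,-jK-E)=\chi(Z,f_*\OO_Y(-jK-E)).
\end{equation}
If $j=0$, the sheaf on the right is the ideal of $P$. If $j\geq1$, then $-jK-E=\rounddown{-jf^*K_Z}$, and the sheaf is $\OO_Z(-jK_Z)$ by (P). Subtracting \eqref{chi 2} from \eqref{chi 1} gives $h_0=1$ and $h_{-j}=0$, respectively.
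\end{proof}

\subsection{Reduction to the basket lemma}

\begin{proof}[Proof of Theorem \ref{point}]
For each $Q$ in the basket of $Y$, choose $e_Q$ with $E\sim e_QK$ near the corresponding point. Let $v_Q$ be the residue of $e_Qb_Q$ modulo $r_Q$. Apply \eqref{RR diff} to $D=-mK$ and to $D=-mK-E$, and subtract. Since $B_{r_Q}$ is even, for every $m\in\ZZ$ we get
\[
h_{1-m}-h_{-m}=-mK^2\cdot E-\frac12K\cdot E^2+\sum_Q\bigl(B_{r_Q}(mb_Q)-B_{r_Q}(mb_Q+v_Q)\bigr).
\]
The terms with $v_Q=0$ vanish, and we discard them. Let $G$ be the function that Lemma \ref{basket lemma} attaches to the remaining triples $(r_Q,b_Q,v_Q)$. The last sum equals $G(m)-\sum_QB_{r_Q}(v_Q)$. Hence
\begin{equation}\label{key}
G(m)=m\mu+c+h_{1-m}-h_{-m},
\end{equation}
where $\mu=K^2\cdot E$ and $c=\frac12K\cdot E^2+\sum_QB_{r_Q}(v_Q)$.

We now substitute the values from Lemma \ref{lem h}. Since $G(0)=0$, the case $m=0$ of \eqref{key} gives $c=1-h_1$, so $c$ is an integer and $c\leq1$. The case $m=1$ gives $G(1)=\mu+c+1$. For $2\leq m\leq12$ we get $G(m)=m\mu+c$. This contradicts Lemma \ref{basket lemma}.
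\end{proof}

\section{The $1$-gap theorem: the general case}\label{sec general}

A contraction onto a curve is handled by the usual adjunction computation on a surface (compare \cite[Lemma 5.1]{Jia21}).

\begin{lem}\label{curve}
Let $f\colon Y\to Z$ be a $K$-positive contraction with coefficient $\epsilon$ which maps $E$ onto a curve. Then $\epsilon\geq\frac13$.
\end{lem}

\begin{proof}
Let $S$ be the pullback of a general hyperplane section of $Z$. It avoids the finitely many singular points of $Y$. By Bertini's theorem, $S$ is smooth and $E|_S$ is a non-zero reduced divisor. Let $\ell$ be one of its components. It is a projective curve contracted by $f$, so $S\cdot\ell=0$, and $k=K_Y\cdot\ell=K_S\cdot\ell$ is a positive integer. As $E\cdot\ell=-k/\epsilon$, adjunction gives
\[
-2\leq(K_S+\ell)\cdot\ell\leq(K_S+E|_S)\cdot\ell=k\Bigl(1-\frac1\epsilon\Bigr).
\]
Hence $1/\epsilon\leq1+2/k\leq3$.
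\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is not klt, then $\mld(X)\leq0$. Otherwise Theorem \ref{reduction} provides a $K$-positive contraction with coefficient $\epsilon\leq1-\mld(X)$. Its exceptional divisor is mapped to a point or onto a curve, so $\epsilon\geq\frac1{13}$ by Theorem \ref{point} or Lemma \ref{curve}. Therefore $\mld(X)\leq\frac{12}{13}$.
\end{proof}

\end{document}
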